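\documentclass[peerreview,a4paper,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\begin{document}

\title{Polar Codes over Almost All Quasigroups Have Asymptotically Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes can be built from any quasigroup operation on the input alphabet. We determine how fast they approach the symmetric capacity for almost all quasigroups of large order $q$. The scaling exponent, taken in the worst case over all channels, converges as $q\to\infty$ to that of the binary erasure channel (numerically $3.627$), and no quasigroup of any order does better. More generally, almost all quasigroups asymptotically attain the best possible gap exponent for error probability $2^{-N^\beta}$, for every $\beta<\frac12$. For $\beta\geq0.4$ and large $q$ they attain it exactly: the gap is $N^{-(1-h_2(\beta))+o(1)}$. They also satisfy the conditional entropy sumset inequality with the optimal constant $1-o(1)$.
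\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Arikan} achieve the symmetric capacity of binary-input channels, with error probability $2^{-N^\beta}$ for any $\beta<\frac12$ \cite{AT}. They were extended to prime alphabets in \cite{STA}. Nasser and Telatar \cite{NT} showed that the same holds when addition is replaced by an arbitrary quasigroup operation, and Nasser \cite{Nasser} showed that no binary operation improves on the exponent $\frac12$. These results do not say how large $N$ must be for a given gap to capacity.

This is measured by the \emph{scaling exponent} $\mu$, for which the gap is about $N^{-1/\mu}$. For the binary erasure channel its value $\mu_E$ is numerically $3.627$ \cite{HAU}, and it is at most $3.639$ \cite{MHU}. For general binary-input symmetric channels, $\mu$ was shown to be finite in \cite{HAU,GX}, at most $4.714$ in \cite{MHU}, and at most $4.63$ in \cite{WLVG}. For prime alphabets, finite bounds depending on the alphabet size follow from \cite{GV,BGNRS}. The value $2$ can be approached by leaving Ar{\i}kan's two-symbol construction and using large kernels \cite{PU,GRY}.

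In this paper, we keep the construction of \cite{NT} and find the asymptotically best performance that it allows. Erasure channels polarize in the same way under every quasigroup, so the worst-case scaling exponent of a quasigroup is at least $\mu_E$. We show that for almost all quasigroups of order $q$ it is $\mu_E+o(1)$ as $q\to\infty$. We obtain the whole trade-off between the gap and the error probability in the same sense (Theorem \ref{main}).

The proof has two parts. First, for a typical quasigroup, the normalized information density follows the recursion $(h_1,h_2)\mapsto(\min\{h_1+h_2,1\},(h_1+h_2-1)_+)$ up to small errors. Second, this recursion polarizes at least as fast as the erasure channel. It separates the entropies more at each step, but this is not enough, since the optimal test function of the erasure channel is not known to be concave. We show instead that every non-erasure state polarizes strictly faster than erasure channels do.

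Test functions come from \cite{HAU,MHU}. The idea that a deviation from the erasure channel grows and accelerates polarization comes from Duursma et al.\ \cite{DGGLW}, who studied a family of quaternary channels. The choice of a kernel with maximal entropy spread was studied in \cite{ALM}, and the shape of the trade-off curve is due to Wang and Duursma \cite{WD}.

Section II contains the preliminaries. Generic quasigroups are introduced in Section III, and their polarization process is described in Section IV. The limit recursion is analyzed in Section V, and the rate of polarization is deduced in Section VI. Codes and the converse are given in Section VII.

\section{Preliminaries}

\subsection{Quasigroups and channels}

Let $(Q,\ast)$ be a quasigroup of order $q\geq2$. Let $x\circ y$ be the unique $u$ with $u\ast y=x$. The map $\ast\mapsto\circ$ is a bijection of the set of quasigroup operations on $Q$, whose tables are the Latin squares.

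Let $P$ be a channel with input alphabet $Q$ and finite output alphabet. Let $U_1,U_2$ be independent and uniform, put $X_1=U_1\ast U_2$ and $X_2=U_2$, and let $Y_1,Y_2$ be the corresponding outputs of $P$. Thus $U_1=X_1\circ X_2$. As in \cite{NT}, $P^-$ is the channel $U_1\to(Y_1,Y_2)$, $P^+$ is the channel $U_2\to(Y_1,Y_2,U_1)$, and $P^s$ for $s\in\{-,+\}^n$ is defined by iteration.

For a uniform input $X$ with output $Y$, let $p_y$ be the law of $X$ given $Y=y$, and let $\iota=-\log_qp_Y(X)$. With the symmetric capacity $I(P)$ in nats, put
$$H(P)=\E\iota=1-I(P)/\ln q.$$
We write $H_n=H(P^s)$ for a uniformly random $s\in\{-,+\}^n$. This is a martingale. The binary entropy in bits is denoted by $h_2$.

\subsection{Erasure channels}

For every quasigroup, the erasure channel with erasure probability $z$ is transformed into erasure channels with probabilities $2z-z^2$ and $z^2$. Let $Z_n$ be the resulting process, with $Z_0=z$.

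\begin{mydef}
The rate and the scaling exponent of the erasure channel are
$$\lambda_E=\sup_{\delta>0}\limsup_{n\to\infty}\Big(\sup_z\Pp(\delta\leq Z_n\leq1-\delta)\Big)^{1/n},\qquad\mu_E=-1/\log_2\lambda_E.$$
For $\frac12<\lambda<1$ and $0\leq\beta<\frac12$, put $\beta_\lambda=1-\frac1{2\lambda}$ and
$$\mathcal E_\lambda(\beta)=\begin{cases}-\log_2\lambda+\beta\log_2(2\lambda-1)&\text{if }\beta\leq\beta_\lambda,\\1-h_2(\beta)&\text{if }\beta\geq\beta_\lambda.\end{cases}$$
\end{mydef}

We will use the constant and the concave test function
$$\lambda_0=0.82435,\qquad\varphi(z)=f(z(1-z)),\qquad f(t)=t^{0.72}-0.29t.$$
Note that $\lambda_0<\sqrt e/2=0.82436\ldots$. Since $(2^{0.72}+10^{-3.6})/2<\lambda_0$, there is $\delta_0\in(0,10^{-5})$ such that
\begin{equation}\label{ends}
\varphi(z')+\varphi(2z-z')\leq2\lambda_0\varphi(z)\quad\text{whenever }z\leq\delta_0\text{ and }0\leq z'\leq10^{-5}z.
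\end{equation}

\begin{mylem}\label{test}
Let $t=z(1-z)$ and $\Lambda(z)=\frac{\varphi(z^2)+\varphi((1-z)^2)}{2\varphi(z)}$. Then
$$\Lambda(z)\leq\begin{cases}0.8236+0.0228t&\text{if }t\leq0.1275,\\0.8243+0.0177t&\text{if }t\geq0.1275.\end{cases}$$
\end{mylem}
\begin{proof}
We may assume $z\leq\frac12$; the two ranges meet at $z=0.15$. Let $\bar\lambda$ be the claimed bound and $M_x=x(1+x)$. We have $\varphi(x^2)=f(tM_x)$ for $x\in\{z,1-z\}$, and $M_z+M_{1-z}=2-2t$. So the claim is that
$$\Xi(z):=\tfrac12\big(M_z^{0.72}+M_{1-z}^{0.72}\big)-\bar\lambda-0.29\,t^{0.28}(1-t-\bar\lambda)\leq0.$$
For $z\leq0.005$ we have $\Xi\leq0.502z^{0.72}-0.0495z^{0.28}\leq0$.

The second derivative of $\frac12M_x^{0.72}$ is $0.36M_x^{-1.28}(0.88M_x-0.28)$, which is at least $0.197$ for $x\geq\frac12$. Among the other terms of $\Xi$, only the multiple of $t^{1.28}$ fails to be convex, and its second derivative is at least $-0.516$. Hence
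$$\Xi''(z)\geq-c(z),\qquad c(z)=0.32+0.36M_z^{-1.28}(0.28-0.88M_z),$$
and $c$ is positive and decreasing. On an interval $[z_1,z_2]$, the function $\Xi$ therefore exceeds its larger endpoint value by at most $c(z_1)(z_2-z_1)^2/8$. The first range is settled by the following values.
$$\begin{array}{c|cccccccc}
z&.005&.02&.04&.06&.08&.1&.125&.15\\\hline
-10^5\,\Xi\geq&475&294&158&87&51&33&25&26\\
c\leq&88&15&6&4&3&1.5&1.5&
\end{array}$$
In the second range, $-10^5\,\Xi$ is at least $31,30,33,35,35,34,33,32$ at $z=0.15,0.2,\ldots,0.5$. Since $c\leq0.76$ there, the interpolation error is below $24\cdot10^{-5}$.
\end{proof}

\begin{mylem}\label{bec}
We have $\sqrt e/2\leq\lambda_E\leq0.829$. For every $\lambda>\lambda_E$ there is $C$ such that $\E\varphi(Z_n)\leq C\lambda^n$ for all $n$ and $z$.
\end{mylem}
\begin{proof}
The upper bound follows from Lemma \ref{test}. By \eqref{ends},
$$\E\varphi(Z_{n+1})\leq\lambda_0\E\varphi(Z_n)+\Pp(\delta_0\leq Z_n\leq1-\delta_0).$$
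This gives the last claim for every $\lambda>\max\{\lambda_0,\lambda_E\}$.

For the lower bound we use the averaging argument of \cite{HAU}. A random one of the inverse maps $\sqrt y$ and $1-\sqrt{1-y}$ preserves the uniform law, and the logarithm of its derivative at a uniform point has mean $\frac12-\ln2$. A change of variables, the chain rule and Jensen's inequality give
$$\int_0^1\E[Z_n(1-Z_n)]\,dz\geq e^{-2}(\sqrt e/2)^n.$$
Since $\varphi(z)\geq z(1-z)$ and $\lambda_0<\sqrt e/2$, we get $\lambda_E\geq\sqrt e/2$.
\end{proof}

\section{Generic quasigroups}

Put $\epsilon=(\ln q)^{-1/4}$. A pair $(a,b)\in Q^2$ \emph{collides} in a set $S\subset Q^2$ if $a\circ b=a'\circ b'$ for some $(a',b')\in S\setminus\{(a,b)\}$.

\begin{mydef}
A quasigroup is \emph{generic} if it has the following two properties.
\begin{itemize}
\item[(G1)] For any families $(A_a)_{a\in Q}$ and $(B_b)_{b\in Q}$ of subsets of $Q$ with $|A_a||B_b|\leq q^{1-\epsilon}$ for all $a,b$, at most $10\epsilon^3q^2$ pairs $(a,b)$ collide in $A_a\times B_b$.
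\item[(G2)] If $X$ and $X'$ are independent and uniform on two sets of size $\lfloor q^{3/4}/2\rfloor$, then the law of $X\circ X'$ is within total variation distance $q^{-1/5}$ of the uniform law.
\end{itemize}
\end{mydef}

\begin{myprop}\label{almostall}
The proportion of generic operations among the quasigroup operations on $q$ symbols tends to $1$.
\end{myprop}
\begin{proof}
Kwan and Sudakov \cite{KS} proved the following for a proportion $1-o(1)$ of Latin squares. For all $A,B,C\subset Q$, with $V=|A||B||C|$, the number of cells of $A\times B$ with a symbol in $C$ is $V/q+O(\sqrt V\ln q+q\ln^2q)$. This gives (G2), with distance $O(q^{-1/4}\ln q)$.

Suppose that (G1) fails. Draw an arrow from each colliding cell $(a,b)$ to another cell of $A_a\times B_b$ with the same symbol, and delete one arrow from each cycle. The set $S$ of cells that keep their arrow has $|S|\geq5\epsilon^3q^2$, and following the arrows always leads out of $S$. The square is thus determined by the two families, the set $S$, the arrows, and the symbols outside $S$. The number of such squares is at most
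$$4^{q^2}2^{q^2}\max_Sq^{(1-\epsilon)|S|}q^{q^2-|S|}\leq(8e^{-5}q)^{q^2}.$$
There are at least $(q!)^{2q}/q^{q^2}\geq(q/e^2)^{q^2}$ Latin squares \cite[Ch.~17]{vLW}, and $8e^{-3}<1$.
\end{proof}

\begin{mylem}\label{coll}
Let $Q$ be generic. For $i=1,2$, let $T_i\subset Q$ be a function of $(X_i,Y_i)$ with $|T_i|\leq K_i$, where $K_1K_2\leq q^{1-\epsilon}$. Then $(X_1,X_2)$ collides in $T_1\times T_2$ with probability at most $10\epsilon^3$.
\end{mylem}
\begin{proof}
Independently draw each $A_a$ from the law of $T_1$ given $X_1=a$, and each $B_b$ from the law of $T_2$ given $X_2=b$. Apply (G1) and take expectations.
\end{proof}

\section{Polarization process}

\begin{mydef}
For a law $\nu$ on $[0,1]$, let $H(\nu)$ be its mean. If $h_1,h_2$ are independent with law $\nu$, let $\nu^-$ and $\nu^+$ be the laws of $\min\{h_1+h_2,1\}$ and $(h_1+h_2-1)_+$. For a channel $P$, let $\nu_P$ be the law of $\min\{\iota,1\}$.
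\end{mydef}

Let $d(\nu,\nu')$ be the minimum of $\E|h-h'|$ over all couplings. The maps $\nu\mapsto\nu^\pm$ are $2$-Lipschitz for $d$. The main result of this section says that the channels follow this recursion, and that almost perfect and almost useless channels polarize quickly.

\begin{mythe}\label{onestep}
The following hold uniformly over generic quasigroups and channels $P$.
\begin{enumerate}
\item $|H(P)-H(\nu_P)|\leq1/\ln q$ and $d(\nu_{P^\pm},\nu_P^\pm)=O(\epsilon)$.
\item For every $\eta>0$ there are $\delta>0$ and $q_0$ such that, for $q\geq q_0$,
$$H(P)\leq\delta\Rightarrow H(P^+)\leq\eta H(P),\qquad1-H(P)\leq\delta\Rightarrow1-H(P^-)\leq\eta(1-H(P)).$$
\end{enumerate}
\end{mythe}

We prove the three assertions in turn. Let $\iota_1,\iota_2$ be the values of $\iota$ for the two uses of $P$, and $\iota^\pm$ its values for $P^\pm$. Then $\iota^-+\iota^+=\iota_1+\iota_2$.

\begin{proof}[Proof of 1)]
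For every channel $\Pp(\iota>1+u)\leq q^{-u}$, so $\E(\iota-1)_+\leq1/\ln q$. This gives the first claim.

Put $h_i=\min\{\iota_i,1\}$, $k=\lfloor1/\epsilon\rfloor$ and $J_i=\lceil kh_i\rceil$. Given $Y_i$, at most $q^{j/k}$ inputs have $J_i=j$. For each pair $(j_1,j_2)$, choose integers $0\leq j_i'\leq j_i$ with $j_1'+j_2'=\min\{j_1+j_2,k-1\}$. Split the inputs with $J_i=j_i$ into at most $3q^{(j_i-j_i')/k}$ parts of size at most $q^{j_i'/k}$. Let $T_i$ be the part containing $X_i$ if $J_i=j_i$, and the empty set otherwise.

By Lemma \ref{coll} and a union bound over $(j_1,j_2)$, a collision in the parts used has probability $O(k^2\epsilon^3)=O(\epsilon)$. Given $(U_1,Y_1,Y_2)$, we can describe $X_2$ by $(J_1,J_2)$, the two parts, a flag for the collision, and $X_2$ itself if there is one. Therefore
$$\E\iota^+\leq\tfrac1k\E(J_1+J_2-k+1)_++O(\epsilon)\leq\E(h_1+h_2-1)_++O(\epsilon).$$
On the other hand, $\iota^+\geq(h_1+h_2-1)_+-(\iota^--1)_+$ pointwise. Hence $\E|\iota^+-(h_1+h_2-1)_+|=O(\epsilon)$. The estimate for $\iota^-$ follows by subtraction.
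\end{proof}

\begin{proof}[Proof of 2) for small $H(P)$]
Write $H=H(P)$, and let $\mathsf h=H\ln q$ be the conditional entropy in nats.

Suppose first that $\mathsf h$ is small. Let $\hat x_i$ maximize $p_{Y_i}$, let $e_i=1-p_{Y_i}(\hat x_i)$, and let $V=(1_{X_1\neq\hat x_1},1_{X_2\neq\hat x_2})$. Unless $V=(1,1)$, the inputs are determined by $(V,U_1,Y_1,Y_2)$. When $V=(1,1)$, we describe $X_1$ using $p_{Y_1}$, at an expected cost of at most $\mathsf h\,\E e_2$.

The observation $U_1=\hat x_1\circ\hat x_2$ allows only $V\in\{(0,0),(1,1)\}$, and the opposite observation excludes $V=(0,0)$. The entropy of a law $(\pi_v)$ is at most $\sum_{v\neq v'}\sqrt{\pi_v\pi_{v'}}$. Given $Y_1,Y_2$, each of the four pairs of values of $V$ that can be confused has a product of probabilities at most $e_1e_2$. So
$$H(P^+)\ln q\leq8(\E\sqrt{e_1})^2+\mathsf h\,\E e_2.$$
The entropy of $p_{Y_1}$ is at least $e_1L(e_1)$, where $L(e)=\max\{1,\ln(1/e)\}$. Hence $\E e_i\leq\mathsf h$, and $(\E\sqrt{e_1})^2\leq\mathsf h\,\E[1/L(e_1)]$ by Cauchy--Schwarz. The last expectation tends to $0$ with $\mathsf h$. This proves the claim for $\mathsf h\leq\mathsf h_0$, where $\mathsf h_0>0$ depends only on $\eta$.

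Suppose now that $\mathsf h>\mathsf h_0$. Let $T_i=\{x:p_{Y_i}(x)\geq q^{-1/3}\}$. Let $\mathcal B$ be the event that $(X_1,X_2)$ lies outside $T_1\times T_2$ or collides in it. By Markov's inequality and Lemma \ref{coll}, $\Pp(\mathcal B)\leq\pi:=6H+10\epsilon^3$. Outside $\mathcal B$ the inputs are determined by $(U_1,Y_1,Y_2)$. On $\mathcal B$ we describe the input with the smaller $\iota_i$, at an expected normalized cost of
$$\E[\min\{\iota_1,\iota_2\};\mathcal B]\leq\E[\iota_1;\iota_2>H/\sqrt\pi]+\pi H/\sqrt\pi\leq2\sqrt\pi H.$$
This is at most $\eta H/2$ for small $\delta$ and large $q$.

A ternary flag tells which case occurs. Its entropy is at most $\eta\mathsf h/2$ if $\mathsf h\geq2\ln3/\eta$. Otherwise $\pi\to0$ as $q\to\infty$, so its entropy is at most $\eta\mathsf h_0/2$ for large $q$.
\end{proof}

\begin{proof}[Proof of 2) for small $1-H(P)$]
Let $D(p)$ be the divergence of $p$ from the uniform law, and let $p\circ p'$ be the law of the product of independent variables with laws $p$ and $p'$. Then $I:=I(P)=\E D(p_Y)$ and $I(P^-)=\E D(p_{Y_1}\circ p_{Y_2})$.

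The map $p\mapsto p\circ p'$ is doubly stochastic, and its rows are permutations of $p'$. By Pinsker's inequality, any two rows are at total variation distance at most $\sqrt{2D(p')}$. A stochastic matrix contracts divergence by the largest distance between two of its rows \cite{Cohen}. Hence $I(P^-)\leq I\sqrt{2I}$, which settles the case $I\leq\eta^2/2$.

Otherwise, let $\gamma$ be the mass of the atoms of $p$ that exceed $q^{-3/4}$, and let $l$ be $p$ conditioned on the other atoms. Define $\gamma'$ and $l'$ from $p'$ in the same way. Since $D(p)$ is the average of $u\ln u-u+1$ over the values $u=qp(x)$, we have $\gamma\leq5D(p)/\ln q$ for large $q$. Also $(1-\gamma)D(l)\leq D(p)+1$.

If $\gamma,\gamma'\leq\frac12$, then $l$ and $l'$ are mixtures of uniform laws on sets of size $\lfloor q^{3/4}/2\rfloor$, so $D(l\circ l')=o(1)$ by (G2). We use convexity of $D$ in this case, and $D(p\circ p')\leq\min\{D(p),D(p')\}$ in all cases, to get
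$$D(p\circ p')\leq2\gamma D(p')+2\gamma'(D(p)+1)+o(1).$$
Thus $I(P^-)\leq10(1-H(P))(2I+1)+o(1)$. Since $I>\eta^2/2$, this is at most $\eta I$ for small $\delta$ and large $q$.
\end{proof}

Guruswami and Velingker \cite{GV} proved the next inequality for addition modulo a prime, with a constant depending on $q$ in place of $1-o(1)$. Erasure channels show that no quasigroup has a constant larger than $1$.

\begin{mycor}
Uniformly over generic quasigroups and channels,
$$H(P^-)-H(P)\geq(1-o(1))\,H(P)(1-H(P))\quad\text{as }q\to\infty.$$
\end{mycor}
\begin{proof}
Use 2) near $0$ and $1$. Elsewhere use 1) and $(h_1+h_2-1)_+\leq h_1h_2$.
\end{proof}

\section{The limit recursion}

Let $h,h_1,h_2$ be independent with law $\nu$. We use the notation
$$B=\E h,\quad A=1-B,\quad t=AB,\quad m=\E h(1-h),\quad w=\E\sin^2\pi h,$$
$$a=\E[\cos^2\pi h;h<\tfrac12],\quad b=\E[\cos^2\pi h;h\geq\tfrac12],\quad G=\E\min\{h_1h_2,(1-h_1)(1-h_2)\}.$$
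Superscripts $\pm$ refer to $\nu^\pm$. We have $w=0$ exactly when $\nu$ is an \emph{erasure law}, that is, a law on $\{0,1\}$. Define
$$\sigma=\tfrac1{35},\qquad\Psi(t)=(4t)^\sigma f(t),\qquad F(\nu)=\big(\Psi(t)-0.27m\big)w^{-\sigma},$$
with $F=0$ if $t=0$, and $F=\infty$ if $w=0<t$. The main result of this section is:

\begin{mythe}\label{barrier}
If $w>0$, then $F(\nu^-)+F(\nu^+)\leq2\lambda_0F(\nu)$. Consequently, for uniform $s\in\{-,+\}^n$,
$$\E\varphi(H(\nu^s))\leq2w^{-\sigma}\lambda_0^n\varphi(H(\nu)).$$
\end{mythe}

The factor $w^{-\sigma}$ exploits the growth of $w/t$ near erasure laws. The term $-0.27m$ compensates when this growth slows down. We need four lemmas. We assume $0<w<1$, since for $w=1$ we have $h=\frac12$ and $F(\nu^\pm)=0$.

\begin{mylem}\label{mom}
Let $\kappa(A)=\max\{2.44,\ 4.36-3.84A\}$. Then:
\begin{enumerate}
\item $1-H(\nu^-)=A^2-G$, $\ H(\nu^+)=B^2-G$, and $m^-+m^+=2m-2G$.
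\item $\sqrt G\geq A-\sqrt{aA}$ and $\sqrt G\geq B-\sqrt{bB}$.
\item $A-a\leq2.18m$, $\ B-b\leq2.18m$, and $2(A-a)-Aw\leq\kappa(A)m$.
\item $4m^2\leq w\leq4m\leq4t$.
\end{enumerate}
\end{mylem}
\begin{proof}
The identities in 1) hold pointwise, as one checks separately for $h_1+h_2\leq1$ and $h_1+h_2>1$.

The product formula for the cosine gives $(1-4x^2)(1-x^2)\leq\cos\pi x\leq1-4x^2$ for $|x|\leq\frac12$. With the concavity of the sine, this yields $2\min\{h,1-h\}\leq\sin\pi h\leq4h(1-h)$, and 4) follows.

The function $(1-h)(1+2h)^2(1-h^2)^2$ is log-concave on $[0,\frac12]$, and at least $1$ at both endpoints. So $(1-2h)^2\leq(1-h)\cos^2\pi h$ on this interval. By Cauchy--Schwarz, $\E(1-2h)_+\leq\sqrt{aA}$. Hence
$$\sqrt G\geq\E\min\{h,1-h\}=A-\E(1-2h)_+\geq A-\sqrt{aA}.$$
The inequality for $B$ is symmetric.

For 3), put $n=h(1-h)$. We have $A-a=\E\psi$, where $\psi=\sin^2\pi h-h$ for $h<\frac12$ and $\psi=1-h$ otherwise. For $h<\frac12$, use $\sin^2\pi h\leq16n^2$ and $h/n\geq(5+25h)/9$. Maximizing a quadratic gives
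$$\psi\leq2.18n,\qquad2\psi-\tfrac12\sin^2\pi h\leq2.44n.$$
For $h\geq\frac12$ both left-hand sides are at most $2n$. Interpolating between these two bounds gives the last inequality of 3). The bound on $B-b$ is symmetric.
\end{proof}

Put $r_A=\min\{1,\sqrt{a/A}\}$, $r_B=\min\{1,\sqrt{b/B}\}$ and $\omega=\max\{1-w,r_A^2\}$. For $0\leq\tau\leq\frac{1+A}2$, define
$$y_A=\frac{2A^2}{A+\tau B},\qquad y_B=2B(1+0.8\tau).$$
Note that $2A^2\leq y_A\leq2$ and $2B\leq y_B\leq2.8$. The reflection $h\mapsto1-h$ exchanges the roles of $\nu^-$ and $\nu^+$, and preserves $F$.

\begin{mylem}\label{growth}
After a reflection if necessary, there is $\tau\in[0,\frac{1+A}2]$ such that
$$w^-\geq w\,y_A\,r_A^4/\omega,\qquad w^+\geq w\,y_B\,r_B^2.$$
\end{mylem}
\begin{proof}
Let $w_0$ and $\xi_0$ be the expectations of $\sin^2\pi h$ and $|\sin\pi h\cos\pi h|$ over the event $h<\frac12$. Let $w_1$ and $\xi_1$ be the same over $h\geq\frac12$. Then $\xi_0^2\leq aw_0$ and $\xi_1^2\leq bw_1$. With $S=\sin\pi(h_1+h_2)$ we have $w^-=\E(S_+)^2$, and
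\begin{equation}\label{sum}
w^-+w^+=\E S^2=2(a+b)w+2(\xi_0-\xi_1)^2.
\end{equation}
If $w^-\geq2aw$ and $w^+\geq2bw$, take $\tau=0$. Otherwise we may assume that $a>0$ and $\zeta:=w^-/(2aw)<1$.

Pairs with $h_1,h_2<\frac12$ contribute $2aw_0+2\xi_0^2$ to $w^-$. For $h_1<\frac12\leq h_2$, use $(S_+)^2\geq2uS-u^2$ with $u=\theta\cos\pi h_1\sin\pi h_2$. For every $\theta\in[0,1]$ this gives
\begin{equation}\label{lin}
\zeta aw\geq aw_0+\xi_0^2+(2\theta-\theta^2)aw_1-2\theta\xi_0\xi_1.
\end{equation}

We first bound $1/\zeta$. Put $K=b/a$, $a'=a/(a+b)=a/(1-w)$ and $D=(\sqrt{aw_1}-\xi_0\sqrt K)_+$. Using $\xi_1\leq\sqrt{bw_1}$ and optimizing $\theta$, we get $\zeta aw\geq aw_0+\xi_0^2+D^2$. The number $Y=1+K(1+a')/2$ satisfies $(2Y-1-K)(Y-1)\geq K$, so
$$\xi_0^2+(D+\xi_0\sqrt K)^2\leq Y(2\xi_0^2+D^2).$$
Since $aw_0\geq\xi_0^2$, it follows that $aw\leq aw_0+(D+\xi_0\sqrt K)^2\leq Y\zeta aw$. Thus $1/\zeta=1+\tau_0K$ for some $\tau_0\in[0,(1+a')/2]$.

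Next we show that $w^+$ is large. Put $\rho=|\xi_0-\xi_1|/\sqrt{aw}$ and $X=\xi_0/\sqrt{aw}$. From \eqref{lin} and $aw_0\geq\xi_0^2$, for $\theta\leq0.58$,
$$\zeta\geq2\theta-\theta^2+(2-4\theta+\theta^2)X^2-2\theta\rho X\geq2\theta-\theta^2-\frac{\theta^2\rho^2}{2-4\theta+\theta^2}.$$
If $u:=0.8-\zeta>0$, the choice $\theta=0.72\zeta$ gives
$$\zeta\rho^2\geq(0.0487+u)(0.0277+2.05u)\geq u(0.2+u)=(0.8-\zeta)(1-\zeta).$$
The middle inequality holds because the difference has negative discriminant. So in all cases $1-\zeta+\rho^2\geq0.8(1/\zeta-1)$. By \eqref{sum},
$$w^+=2bw+2aw(1-\zeta+\rho^2)\geq2bw(1+0.8\tau_0).$$

If $a'\leq A$, take $\tau=\tau_0$; then $1/\zeta\leq(A+\tau B)/a'$. If $a'>A$, take $\tau=\tau_0KA/B\leq\tau_0$; then $1/\zeta=(A+\tau B)/A$. In this case $\tau\leq(1+A)/2$, because $K(1+a')=(1-a'^2)/a'$ decreases with $a'$. In both cases
$$w^-\geq\frac{2aw\min\{a',A\}}{A+\tau B}\geq w\,y_A\,r_A^4/\omega.$$
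\end{proof}

The next two lemmas concern explicit functions of $A\in(0,1)$ and $\tau\in[0,\frac{1+A}2]$. Write $T_x=x^2(1-x^2)$, so that $T_x=tM_x$ for $x\in\{A,B\}$. On $(0,\frac14]$ the function $tf'(t)/f(t)$ decreases and lies in $[0.65,0.72]$.

\begin{mylem}\label{zero}
$y_A^{-\sigma}\Psi(T_A)+y_B^{-\sigma}\Psi(T_B)\leq2\lambda_0\Psi(t)$.
\end{mylem}
\begin{proof}
Put
$$p=\frac{f(T_A)}{f(T_A)+f(T_B)},\qquad\rho_A=\frac{(1+A)(A+\tau B)}{2A},\qquad\rho_B=\frac{1+B}{2+1.6\tau},$$
and define $g$ by $p\rho_A^\sigma+(1-p)\rho_B^\sigma=1-\sigma g$. The left-hand side of the lemma equals $2\Psi(t)\Lambda(A)(1-\sigma g)$. We will show that
\begin{equation}\label{g}
g\geq0.74t\ \text{ if }A\geq0.15,\qquad g\geq0.97t-0.03\ \text{ if }A\leq0.15.
\end{equation}
The second bound is the weaker one when $t\leq0.1275$. So Lemma \ref{test} finishes the proof, because both $(0.8243+0.0177t)(1-0.74\sigma t)$ and $(0.8236+0.0228t)(1+0.03\sigma-0.97\sigma t)$ are at most $\lambda_0$ on $[0,\frac14]$.

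We first locate $p$. With $u=|A-B|$, we have $|\ln(M_A/M_B)|=2\,\mathrm{artanh}\,u+2\,\mathrm{artanh}(u/3)$. Hence $\mathrm{artanh}|2p-1|$ is $\mathrm{artanh}\,u+\mathrm{artanh}(u/3)$ times a number in $[0.65,0.72]$. For odd $j$ we have $0.86^j\leq0.65(1+3^{-j})$ and $0.72(1+3^{-j})\leq1$. Comparing power series gives $0.86u\leq|2p-1|\leq u$.

Put $K=(p-A)^2/(1.94A)$. There are three ranges.
\begin{itemize}
\item If $A\geq\frac12$, then $p\leq A$ and $\rho_A\geq\rho_B$. Replacing $p$ by $A$ can only decrease $g$, so we take $p=A$ and $K=0$.
\item If $0.15\leq A\leq\frac12$, then $0\leq p-A\leq0.14(\frac12-A)$ and $K\leq0.009$.
\item If $A\leq0.15$, then $M_B/(1+A)\geq1.89-3.5A$. So $A^{0.65}/p\geq A^{0.65}+(1.89-3.5A)^{0.65}\geq1.5$, by concavity. From $A\leq p\leq\frac23A^{0.65}$ we get $p-A\leq0.05$ and $K\leq0.03$.
\end{itemize}

By the weighted AM--GM inequality and then Taylor's formula in $p\geq A$,
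$$p\rho_A^\sigma\leq\sigma A\rho_A+(1-\sigma)A(p/A)^{1/(1-\sigma)}\leq p+\sigma A(\rho_A-1)+\sigma K.$$
Therefore
$$g\geq A(1-\rho_A)+(1-p)(1-\rho_B^\sigma)/\sigma-K.$$
This bound is concave in $\tau$, so only the two endpoints need checking.

At $\tau=0$ the bound is at least $t-(p-A)A/2-K$, which gives \eqref{g} in each range.

At $\tau=\frac{1+A}2$ the bound equals $(1-p)\ell(A)-B(1+A^2)/4-K$, where
$$\ell=(1-e^{-\sigma L})/\sigma,\qquad L(A)=\ln(2.8+0.8A)-\ln(2-A).$$
Since $L''/L'^2=(1.5+2A)/5.5>\sigma$, the function $\ell$ is convex. Its tangents at $0.8$ and $0.3$ give $\ell\geq0.21+1.03A$ and $\ell\geq0.325+0.837A$. For $A\geq\frac12$, the first shows that the bound is at least
$$0.74t+B^2(A/4-0.04)\geq0.74t.$$
For $A\leq\frac12$, the second shows that it is at least
$$0.71t+0.075B-(p-A)(0.325+0.837A)-K.$$
For $A\geq0.15$ this is at least $0.74t+0.06B-0.105(\frac12-A)-0.009\geq0.74t$. For $A\leq0.15$ it is at least $0.71t+0.01\geq0.97t-0.03$.
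\end{proof}

\begin{mylem}\label{first}
Let $\gamma_k(x)=1-2x^2-0.127k(1-x^2)$ and $c_0=0.971<2.8^{-\sigma}$. Then
\begin{align}
y_A^{-\sigma}\Psi(T_A)\frac{\kappa(A)}A+y_B^{-\sigma}\Psi(T_B)\frac{2.18}B&\leq2.74,\label{L}\\
y_A^{-\sigma}\Psi'(T_A)\gamma_2(A)+y_B^{-\sigma}\Psi'(T_B)\gamma_1(B)&\geq0.54c_0.\label{Q}
\end{align}
\end{mylem}
\begin{proof}
We have $y_x^{-\sigma}\Psi(T_x)=(4T_x/y_x)^\sigma f(T_x)$, with $4T_A/y_A\leq2$ and $4T_B/y_B\leq1$. The weighted AM--GM inequality gives $T^{0.72}\leq0.353\sqrt T+0.793T$. Hence
$$f(T_x)/x\leq0.353(1-x^2/2)+0.503x(1-x^2)\leq\min\{0.5,\ 0.361+0.417x\}.$$
So $\kappa(A)f(T_A)/A\leq1.61$, and the left-hand side of \eqref{L} is at most $1.021\cdot1.61+1.09\leq2.74$.

For \eqref{Q}, put $z=\min\{A,B\}$, $u=\Psi'(T_z)$ and $v=\Psi'(T_{1-z})$. Since $\Psi$ is concave, $u\geq v\geq\Psi'(\frac14)\geq0.805$. We always have $y_x^{-\sigma}\geq c_0$. The number $\gamma_k(x)$ is negative only for $x>0.65$, and then $y_x^{-\sigma}\leq1.04c_0$. As $u\geq v$, the worse case is the one where $\gamma_2$ is evaluated at $z$. It thus suffices to show that
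$$u\gamma_2(z)+v\min\{\gamma_1(1-z),\ 1.04\gamma_1(1-z)\}\geq0.54.$$
On each interval below, we replace $u$ and $v$ by the indicated constants, using $v\geq0.805$ where $\gamma_1(1-z)\geq0$. The result is concave in $z$, and the last row bounds its two endpoint values.
$$\begin{array}{c|ccccc}
z\in&[.4,.5]&[.3,.4]&[.22,.3]&[.15,.22]&[.08,.15]\\\hline
u\geq&.89&.996&1.172&1.404&1.755\\
v\leq\ \ (\text{if }\gamma_1(1-z)<0)&&.81&.82&.871&1.009\\
\text{value}\geq&.575&.548&.547&.557&.542
\end{array}$$
For $z\leq0.08$, note that $T^{1/4}\Psi'(T)$ is decreasing. So $v/u\leq(M_z/M_{1-z})^{1/4}\leq0.471$. Since $u\geq2.5$, the expression is at least $2.5(0.734-1.04\cdot0.471)>0.6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
Take $\tau$ from Lemma \ref{growth}. We treat $\nu^-$ and $\nu^+$ together. For $\nu^-$ put $(x,k,\omega_x)=(A,2,\omega)$, and for $\nu^+$ put $(x,k,\omega_x)=(B,1,1)$. Write $r=r_x$ and $T=T_x$. By Lemma \ref{mom},
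$$t^\pm=T\Big(1-\frac G{x^2}\Big)\Big(1+\frac G{1-x^2}\Big)\leq T-G(1-2x^2),\qquad\frac G{x^2}\geq(1-r)^2.$$
In particular $1-G/x^2\leq r(2-r)$. Since $\Psi(t^\pm)\geq t^\pm\geq m^\pm$, the numerator of $F(\nu^\pm)$ is nonnegative. We may therefore replace $w^\pm$ by its lower bound $wy_xr^{2k}/\omega_x$, which is at most $2.8w$. This gives
$$w^\sigma F(\nu^\pm)\leq y_x^{-\sigma}\Psi(T)\Gamma-0.27c_0m^\pm,\qquad\Gamma=\frac{\Psi(t^\pm)}{\Psi(T)}r^{-2k\sigma}\omega_x^\sigma.$$
If $r=0$, then $t^\pm=m^\pm=0$ and we take $\Gamma=0$.

Let $\alpha=T\Psi'(T)/\Psi(T)\in[0.675,0.75]$. Since $\ln\Psi$ is concave in $\ln t$, we have $\Psi(t^\pm)/\Psi(T)\leq(t^\pm/T)^\alpha$. Therefore
$$\Gamma\leq\Big(\frac{t^\pm}T\Big)^{\alpha-2k\sigma}\Big(1+\frac G{1-x^2}\Big)^{2k\sigma}(2-r)^{2k\sigma}\omega_x^\sigma.$$
The exponents are positive and their sum is less than $1$. Apply the weighted AM--GM inequality, together with $2(1-r)\leq1-r^2+G/x^2$:
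$$\Gamma\leq1-\frac{\alpha(1-2x^2)}TG+\frac{3k\sigma}{x^2}G+\sigma\big(k(1-r^2)+\omega_x-1\big).$$
After multiplication by $\Psi(T)$, the terms in $G$ are at most $-\Psi'(T)\gamma_k(x)G$, because $3\sigma/\alpha\leq0.127$. By Lemma \ref{mom}, the last bracket is at most $2.18m/B$ for $\nu^+$. For $\nu^-$ it equals $\max\{2(1-r^2)-w,\ 1-r^2\}$, which is at most $\kappa(A)m/A$.

We add the two bounds, and use Lemmas \ref{zero} and \ref{first} and $m^-+m^+=2m-2G$:
\begin{align*}
w^\sigma\big(F(\nu^-)+F(\nu^+)\big)&\leq2\lambda_0\Psi(t)+2.74\sigma m-0.54c_0G-0.54c_0(m-G)\\
&\leq2\lambda_0\big(\Psi(t)-0.27m\big).
\end{align*}
Finally, $w\leq4t$ and $m\leq\Psi(t)$ give $\frac12\varphi(H(\nu))\leq F(\nu)\leq w^{-\sigma}\varphi(H(\nu))$. The second claim follows by iteration.
\end{proof}

\section{Rate of polarization}

\begin{mythe}\label{rate}
For every $\lambda\in(\lambda_E,1)$ there are $C$ and $q_0$ such that
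$$\E\varphi(H_n)\leq C\lambda^n$$
for all $n$, all generic quasigroups of order $q\geq q_0$, and all channels.
\end{mythe}
\begin{proof}
We use the following observation, first for laws and then for channels. Suppose that there are $k$ and $C$ such that every initial state satisfies one of the following:
\begin{itemize}
\item[(i)] $\E\varphi(H_1)\leq\lambda\varphi(H_0)$.
\item[(ii)] $\E\varphi(H_k)\leq\lambda^k\varphi(H_0)$.
\item[(iii)] $\E\varphi(H_n)\leq C\lambda^n\varphi(H_0)$ for all $n$.
\end{itemize}
Then $\E\varphi(H_n)\leq\max\{C,\lambda^{-k}\}\lambda^n\varphi(H_0)$ for all states and all $n$. For $n<k$ this follows from the concavity of $\varphi$. For $n\geq k$ it follows by induction, conditioning on the first step or on the first $k$ steps.

Choose $\delta\leq\delta_0$ as in Theorem \ref{onestep} for $\eta=10^{-5}$. By \eqref{ends} and $\lambda_0<\lambda_E$, every law and every channel with $H_0\notin[\delta,1-\delta]$ satisfies (i). For laws we use Lemma \ref{mom} here, and for channels Theorem \ref{onestep}. From now on, let $H_0\in[\delta,1-\delta]$.

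Consider laws. By Lemma \ref{bec}, there is $k$ such that $\E\varphi(H_k)\leq\frac12\lambda^k\varphi(\delta)$ for all erasure laws. Randomized rounding shows that $\nu$ is within distance $2m\leq\sqrt w$ of an erasure law. By the Lipschitz property and the uniform continuity of $\varphi$, there is $w_*>0$ such that (ii) holds whenever $w\leq w_*$. If $w>w_*$, then (iii) holds by Theorem \ref{barrier}. The stated bound thus holds for laws, for every $\lambda>\lambda_E$.

Now consider channels. Using the result for laws with a smaller $\lambda$, choose $k$ such that $\E\varphi(H(\nu^s))\leq\frac12\lambda^k\varphi(\delta)$ for all laws $\nu$, where $s$ is uniform in $\{-,+\}^k$. By Theorem \ref{onestep}, $|H(P^s)-H(\nu_P^s)|=O(2^k\epsilon)$. So (ii) holds for all large $q$.
\end{proof}

\section{Polar code construction}

We use the codes of \cite[Section V]{NT}, of length $N=2^n$. For each $s\in\{-,+\}^n$, one chooses a partition $\mathcal H_s$ of $Q$ and a representative of each block. The representative of a uniformly chosen block is the input of $P^s$. The rate is $R=\frac1N\sum_s\ln|\mathcal H_s|$. The successive cancellation decoder selects a block using the likelihoods of $P^s$, with a fixed rule for ties. Encoding and decoding take $O(N\log N)$ operations.

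\begin{mydef}
For $0<\beta<\frac12$, let $\Delta_n(\beta)$ be the supremum over all channels $P$ of the smallest gap $I(P)-R$ of a polar code of length $N$ with error probability at most $2^{-N^\beta}$. For $\beta=0$, require error probability at most $1/N$. The \emph{gap exponent} and the \emph{scaling exponent} of $(Q,\ast)$ are
$$e_\ast(\beta)=\liminf_{n\to\infty}-\tfrac1n\log_2\Delta_n(\beta),\qquad\mu_\ast=1/e_\ast(0).$$
\end{mydef}

The following is the main result of this paper. By Proposition \ref{almostall}, its last two parts apply to almost all quasigroups.

\begin{mythe}\label{main}
Write $\mathcal E=\mathcal E_{\lambda_E}$.
\begin{enumerate}
\item Every quasigroup satisfies $e_\ast(\beta)\leq\mathcal E(\beta)$ for all $\beta\in[0,\frac12)$. In particular $\mu_\ast\geq\mu_E$.
\item For every $\eta>0$, every generic quasigroup of sufficiently large order satisfies $e_\ast(\beta)\geq\mathcal E(\beta)-\eta$ for all $\beta\in[0,\frac12)$, and $\mu_\ast\leq\mu_E+\eta$.
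\item Every generic quasigroup of sufficiently large order satisfies $e_\ast(\beta)=1-h_2(\beta)$ for all $\beta\in[0.4,\frac12)$.
\end{enumerate}
\end{mythe}

\subsection{Performance of polar codes}

Fix $\lambda\in(\lambda_E,1)$ and a generic quasigroup to which Theorem \ref{rate} applies. We show that $e_\ast(\beta)\geq\mathcal E_\lambda(\beta)$. Constants may now depend on $q$, but not on the channel. Let
$$Z_{x,x'}=\sum_y\sqrt{P(y|x)P(y|x')},\qquad Z(P)=\max_{x\neq x'}Z_{x,x'}.$$
The maximum likelihood error probability of $P$ is at most $qZ(P)$, and $Z(P)\leq q\sqrt{H(P)\ln q}$. We also have
$$Z_{v,v'}(P^+)=\tfrac1q\sum_uZ_{u\ast v,u\ast v'}Z_{v,v'},\qquad Z_{u,u'}(P^-)\leq\tfrac1q\sum_{v,v'}Z_{u\ast v,u'\ast v'}Z_{v,v'}.$$
Hence $Z(P^+)\leq Z(P)^2$ and $Z(P^-)\leq qZ(P)$.

Fix $\eta>0$, and let $\mathcal A=\{s:Z(P^s)\leq2^{-N^{\beta+\eta}}\}$. Send a full symbol for each $s\in\mathcal A$, and freeze the other indices. On average over the frozen symbols, and hence for some choice of them, the error probability is at most $qN2^{-N^{\beta+\eta}}$. This meets the requirement for large $n$.

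Choose $\delta\leq\frac12$ so small that $H(P)\leq\delta$ implies both $L:=-\log_2Z(P)\geq1$ and $L-\log_2q\geq2^{-\eta}L$. On the event $H_n\leq\delta$, let $j$ be the least index with $H_j,\ldots,H_n\leq\delta$. If $j\geq1$, then $\delta<H_{j-1}\leq\frac34$, since $1-H_j\leq2(1-H_{j-1})$. By Theorem \ref{rate}, this condition on $H_{j-1}$ has probability $O(\lambda^j)$.

If $k$ of the last $n-j$ signs are $+$, then $-\log_2Z(P^s)\geq2^{k-\eta n}$. So $s\notin\mathcal A$ forces $k<(\beta+2\eta)n$. These signs are independent of $H_{j-1}$. Chernoff's bound with $x=\max\{2\lambda-1,\frac\beta{1-\beta}\}$ gives
$$\Pp(H_n\leq\delta,\ s\notin\mathcal A)\leq C\sum_{j=0}^n\lambda^jx^{-(\beta+2\eta)n}\Big(\frac{1+x}2\Big)^{n-j}\leq N^{-\mathcal E_\lambda(\beta)+O(\eta)+o(1)}.$$
Moreover, $\E[1-H_n;H_n>\delta]\leq C\,\E\varphi(H_n)=O(\lambda^n)$. Since $I(P)=\E(1-H_n)\ln q$,
$$\frac{I(P)-R}{\ln q}\leq\Pp(H_n\leq\delta,\ s\notin\mathcal A)+\E[1-H_n;H_n>\delta].$$
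Letting $\eta\to0$ gives $e_\ast(\beta)\geq\mathcal E_\lambda(\beta)$.

As $\lambda\downarrow\lambda_E$, we have $\mathcal E_\lambda\to\mathcal E$ uniformly, which proves 2). For $\lambda=0.83$ we have $\beta_\lambda<0.4$, which proves the lower bound in 3). The upper bound in 3) is part of 1).

\subsection{Converse}

Consider any quasigroup, an erasure channel, and a polar code with error probability at most $\pi$. Let $z_s$ be the erasure probability of $P^s$. Whether $P^s$ erases depends only on the erasure pattern. When it does, and the earlier decisions are correct, all likelihoods are equal. So $z_s\leq2\pi$ whenever $|\mathcal H_s|\geq2$. It follows that
\begin{equation}\label{conv}
\frac{I(P)-R}{\ln q}\geq\E(1-Z_n)-\Pp(Z_n\leq2\pi)\geq\E[1-Z_n;Z_n>2\pi]-2\pi.
\end{equation}
For $\beta=0$, this and the definition of $\lambda_E$ give $e_\ast(0)\leq1/\mu_E$.

Let $\beta>0$, and suppose that $Z_j\in[\delta,1-\delta]$. Among the remaining $l=n-j$ signs, require the first $\lceil\log_2(2n/\delta)\rceil$ to be $+$. Then $Z_n\leq2^ne^{-2n}\leq\frac12$. Require also that exactly $k=\lfloor\beta n\rfloor-C$ of the $l$ signs be $+$. For a suitable constant $C=C(\delta)$ and large $n$,
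$$Z_n\geq\delta^{2^k}>2\cdot2^{-N^\beta}.$$
In the cases below $k/l$ tends to a limit in $(0,\frac12)$, and the two requirements hold with probability $2^{-l(1-h_2(k/l))-o(n)}$.

Put $\beta_E=\beta_{\lambda_E}$. If $\beta\geq\beta_E$, take $j=0$ and $z=\frac12$. Then \eqref{conv} gives $e_\ast(\beta)\leq1-h_2(\beta)$.

If $\beta<\beta_E$, fix $\lambda<\lambda_E$. There is $\delta>0$ such that, for infinitely many $j$, some $z$ has $\Pp(\delta\leq Z_j\leq1-\delta)\geq\lambda^j$. Take $n=\lceil j/(1-\beta/\beta_E)\rceil$, so that $k/l\to\beta_E$. Then \eqref{conv} gives
$$e_\ast(\beta)\leq-\Big(1-\frac\beta{\beta_E}\Big)\log_2\lambda+\frac\beta{\beta_E}\big(1-h_2(\beta_E)\big).$$
The right-hand side tends to $\mathcal E(\beta)$ as $\lambda\uparrow\lambda_E$. This completes the proof of Theorem \ref{main}.

\section{Conclusion}

We have shown that for almost all quasigroups of large order, the erasure channel is asymptotically the slowest channel to polarize. These quasigroups are therefore asymptotically optimal for Ar{\i}kan's construction, at every error exponent $\beta<\frac12$.

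For $\beta<0.4$ our bounds match only in the limit $q\to\infty$. We have not proved that $\mu_\ast=\mu_E$ holds exactly for a fixed large order. This would require controlling deviations from erasure channels that are smaller than the error terms of Theorem \ref{onestep}. Finding an explicit family of generic quasigroups also remains open.

\end{document}
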